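\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\def\SCM{\underline{\mathrm{CM}}}
\def\ZZ{\mathbb Z}
\def\e{\mathrm e}
\def\ep{\varepsilon}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\K{\mathcal K}
\def\MM{\mathsf M}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\Ker{\operatorname{Ker}}
\def\cok{\operatorname{cok}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\begin{document}
\title[Degenerations over $(A_\infty)$- and $(D_\infty)$-singularities]{Degenerations of Cohen-Macaulay modules over $(A_\infty)$- and $(D_\infty)$-singularities of arbitrary dimension}
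\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a numerical criterion for one maximal Cohen-Macaulay module to degenerate to another over a hypersurface singularity of type $(A_\infty)$ or $(D_\infty)$. The dimension and the base field are arbitrary, and the modules may be decomposable. We also show that, over these rings, a stable degeneration between modules of equal multiplicity implies a degeneration.
\end{abstract}
\maketitle

\section{Introduction}

For modules over a finite-dimensional algebra, degeneration is defined by orbit closures, and Riedtmann \cite{R} and Zwara \cite{Z} characterize it by short exact sequences. Yoshino \cite{Y04} carries the notion and its characterization over to finitely generated modules, and in \cite{Y11} defines a stable version for Cohen-Macaulay\footnote{All Cohen-Macaulay modules in this paper are maximal.} modules. One would like to know these relations wherever the Cohen-Macaulay modules are classified. For simple singularities of type $(A_n)$, see Hiramatsu and Yoshino \cite{HY} and Hiramatsu \cite{H}.

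Over an uncountable algebraically closed field of characteristic not two, the complete hypersurfaces of countably infinite Cohen-Macaulay representation type are those of types $(A_\infty)$ and $(D_\infty)$ \cite{BGS}. Hiramatsu, Takahashi and Yoshino \cite[Theorem 1.1]{HTY} treat indecomposable modules in type $(A_\infty)$ and dimension at most two. They prove that $(x,y^a)$ degenerates to $(x,y^b)$ over $k[\![x,y]\!]/(x^2)$ exactly when $b-a$ is even and nonnegative, and that $(x,z^a)$ does not degenerate to $(x,z^b)$ over $k[\![x,y,z]\!]/(xy)$ when $a<b$. They also construct degenerations in higher odd dimension, and Hiramatsu and Takahashi \cite[\S3]{HT} construct degenerations between indecomposable modules in type $(D_\infty)$.

Our first purpose is to determine all degenerations of Cohen-Macaulay modules, for both types and in every dimension. Let $k$ be any field, $d\ge1$, and $R=k[\![y,x_1,\dots,x_d]\!]/(f)$ with
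\begin{equation}\label{f}
f=\begin{cases}
q(x_1,\dots,x_d)&(A_\infty),\\
q(x_1,\dots,x_{d-1})+yx_d^2&(D_\infty),
\end{cases}
\end{equation}
where $q$ is a nondegenerate quadratic form over $k$. We distinguish three cases, and attach to each a group $\Gamma$ and an element $\omega\in\Gamma$.
\begin{center}
\begin{tabular}{llll}
(I)&$q$ has odd rank or nontrivial discriminant&$\Gamma=0$&$\omega=0$\\
(II)&type $(A_\infty)$, not in (I)&$\Gamma=\ZZ/2$&$\omega=0$\\
(III)&type $(D_\infty)$, not in (I)&$\Gamma=\ZZ/2$&$\omega=1$
\end{tabular}
\end{center}
If $k$ is algebraically closed, then (II) is type $(A_\infty)$ with $d$ even, and (III) is type $(D_\infty)$ with $d$ odd.

The nonfree indecomposable Cohen-Macaulay $R$-modules are the modules $L^\ep$ and $M_a^\ep$ ($a\ge1$, $\ep\in\Gamma$) constructed in Section \ref{dm}. In case (I) we omit $\ep$; for $f=x^2$ one has $L=R/(x)$ and $M_a=(x,y^a)$. Put $M_0^\ep=0$. A {\em padded decomposition} $X$ of a module $M$ is an expression
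$$
\textstyle M\cong\bigoplus_{i=1}^rM_{a_i}^{\ep_i}\oplus\bigoplus_{h=1}^pL^{\gamma_h}\oplus(\text{a free module}),\qquad a_i\ge0,
$$
in which the zero terms are recorded together with their labels. For $\delta\in\Gamma$ and $b\ge1$ set
\begin{align*}
\nu_\delta(X)&=\#\{i\mid\ep_i=\delta\}+\#\{i\mid\ep_i+a_i\omega+1=\delta\}+\#\{h\mid\gamma_h=\delta\},\\
\rho_{b,\delta}(X)&=\#\{(i,j)\mid a_i\le j<b,\ \ep_i+j\omega=\delta\},\\
\kappa(X)&=\begin{cases}
\sum_ia_i\in\ZZ/2&\text{in case (I)},\\
\sum_i(-1)^{\ep_i}a_i\in\ZZ&\text{in case (II)},\\
\sum_i(a_i+2\ep_i)\in\ZZ/4&\text{in case (III)}.
\end{cases}
\end{align*}
For two padded decompositions, write $X\le Y$ if
\begin{enumerate}[\rm(a)]
\item $\nu_\delta(X)=\nu_\delta(Y)$ for all $\delta$,
\item $\rho_{b,\delta}(X)\ge\rho_{b,\delta}(Y)$ for all $b$ and $\delta$, and
\item $\kappa(X)=\kappa(Y)$, provided that no $L^\gamma$ occurs in $Y$.
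\end{enumerate}

\begin{theorem}\label{main}
Let $M,N$ be Cohen-Macaulay $R$-modules, and let $Y$ be the decomposition of $N$ without zero terms. The following are equivalent, where $\e(-)$ denotes multiplicity.
\begin{enumerate}[\rm(1)]
\item $M$ degenerates to $N$.
\item $\e(M)=\e(N)$, and $M$ stably degenerates to $N$.
\item $\e(M)=\e(N)$, and $X\le Y$ for some padded decomposition $X$ of $M$.
\end{enumerate}
\end{theorem}

\noindent
Condition (a) fixes the number of zero terms, so only finitely many $X$ have to be examined. The implication (2) $\Rightarrow$ (1) fails for other hypersurfaces, for instance for the cusp \cite[\S5]{Y11}. The argument of \cite{HTY} uses completeness, through the Bass-Quillen conjecture for power series rings, and an algebraically closed field. Ours needs neither, and applies equally to $k[y,x_1,\dots,x_d]_{(y,x_1,\dots,x_d)}/(f)$.

Our second purpose is to draw consequences from the criterion. The following one contains \cite[Theorem 1.1]{HTY}.

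\begin{theorem}\label{ind}
Let $b\ge1$. A Cohen-Macaulay module $M$ degenerates to $M_b^\delta$ if and only if $\e(M)=\e(M_b^\delta)$ and $M\cong M_a^\ep\oplus R^m$, where $0\le a\le b$ and
\begin{enumerate}[\rm(I)]
\item $a\equiv b\bmod 2$,
\item $a=b$ and $\ep=\delta$,
\item $a+2\ep\equiv b+2\delta\bmod4$, and $\ep=\delta$ if $b$ is odd,
\end{enumerate}
in the respective cases. Each such pair $(a,\ep)$ occurs for exactly one $m\ge0$. One has $m=0$ if $a\ge2$, and also if $a=1$ in type $(A_\infty)$.
\end{theorem}

\noindent
We also obtain a cancellation theorem, decide when all degenerations come from extensions, and confirm a guess made at the end of \cite{HT}.

The paper is arranged as follows. Section \ref{dm} describes Cohen-Macaulay modules by differential modules over a graded analogue of a discrete valuation ring. Section \ref{nec} shows that the numerical conditions are necessary (Proposition \ref{necessary}). Section \ref{con} builds degenerations from two kinds of elementary moves (Theorem \ref{generate}) and finishes the proof of Theorem \ref{main}. Section \ref{app} contains the proof of Theorem \ref{ind} and the other applications.

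\section{Differential modules}\label{dm}

We first recall the two relations under study from \cite{Y04,Y11}. Set $V=k[t]_{(t)}$.

\begin{definition}
Let $M,N$ be Cohen-Macaulay $R$-modules. Then $M$ {\em degenerates} to $N$ if there is a finitely generated $R\otimes_kV$-module $Q$, flat over $V$, with $Q_t\cong M\otimes_kk(t)$ and $Q/tQ\cong N$. It {\em stably degenerates} to $N$ if there is a Cohen-Macaulay $R\otimes_kV$-module $Q$ for which these isomorphisms hold in the stable categories $\SCM(R\otimes_kk(t))$ and $\SCM(R)$.
\end{definition}

From now on, $O$ is a discrete valuation $k$-algebra with uniformizer $y$ and residue field $k$. Further, $S$ is a regular local $O$-algebra with regular system of parameters $y,x_1,\dots,x_d$ such that $O\to S/(x)$ is bijective, where $(x)=(x_1,\dots,x_d)$. We put $R=S/(f)$ with $f$ as in \eqref{f}. This covers both rings mentioned in the introduction. ``Graded'' means $\ZZ/2$-graded.

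\begin{remark}\label{facts}
(1) If $M$ degenerates to $N$, then $\e(M)=\e(N)$ and $M$ stably degenerates to $N$ \cite[Remark 2.3, Lemma 4.2]{Y11}.\\
(2) A {\em matrix factorization} is a graded free $S$-module $G$ of finite rank with an odd endomorphism $\partial$ such that $\partial^2=f$. It is {\em reduced} if $\partial\otimes_Sk=0$. Put $\cok G=G_0/\partial G_1$. Every Cohen-Macaulay module has this form, and $\cok$ induces a triangle equivalence from the homotopy category of matrix factorizations to $\SCM(R)$. Each $G$ is the direct sum of a reduced factorization, whose cokernel has no free summand, and a contractible one, whose cokernel is free. Stably isomorphic Cohen-Macaulay modules without free summands are isomorphic. See \cite{E}, \cite[Chapter 7]{Y90} and \cite{O}.\\
(3) A quadratic form of positive rank is {\em nondegenerate} if it is nonzero and defines a smooth projective quadric. In odd rank its even Clifford algebra is then central simple. In even rank its Clifford algebra is central simple, and the even part is separable with quadratic \'etale center \cite[\S11]{EKM}. {\em Trivial discriminant} means that this center is $k\times k$. The form of rank zero counts as nondegenerate with trivial discriminant.
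\end{remark}

Let $C$ be the Clifford algebra of the quadratic form $-f$ over $O$. It has odd generators $\xi_1,\dots,\xi_d$, and $\xi=\sum x_i\xi_i\in C\otimes_OS$ satisfies $\xi^2=-f$. The ordered products $\xi_I$, for $I\subseteq\{1,\dots,d\}$, form an $O$-basis of $C$.

\begin{lemma}\label{order}
There are an even idempotent $\iota\in C$ and a homogeneous element $\pi$ of $\Lambda=\iota C\iota$ with the following properties.
\begin{enumerate}[\rm(1)]
\item The graded right module $C$ is a direct sum of shifts of $\iota C$.
\item $\pi$ is a non-zerodivisor, $\pi\Lambda=\Lambda\pi$, and $\pi^2\Lambda\subseteq y\Lambda\subseteq\pi\Lambda$. Every nonzero homogeneous element of $\Lambda$ is a homogeneous unit times a power of $\pi$.
\item $\Lambda$ has an odd unit exactly in case {\rm(I)}, and the image of $\deg\pi$ in $\Gamma$ is $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar C\subseteq C$ be the Clifford algebra of $-q$ over $k$. Take a primitive idempotent $\iota$ of $\bar C_0$ and put $\Delta=\iota\bar C\iota$. If $q$ has rank zero, then $\bar C=\Delta=k$. Otherwise $\bar C$ has an odd unit, so taking even parts is an equivalence from graded $\bar C$-modules to modules over the semisimple ring $\bar C_0$. Thus $\iota\bar C$ is graded simple, and nonzero homogeneous elements of $\Delta$ are units. In case (I) there is only one graded simple module. It is isomorphic to its shift, so $\Delta_1\ne0$. In the other cases there are two. The shift exchanges them, since otherwise the simple ring $\bar C=\End_{\bar C}(\bar C)$ would be a product of two rings; so $\Delta_1=0$. In all cases $\bar C$ is a sum of shifts of $\iota\bar C$, and applying $-\otimes_{\bar C}C$ gives (1).

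In type $(A_\infty)$ we have $C=\bar C\otimes_kO$, and we take $\pi=y\iota$. In type $(D_\infty)$ the algebra $C$ has basis $1,\xi_d$ over $\bar C\otimes_kO$, where $\xi_d^2=-y$ and $\xi_d$ anticommutes with the other $\xi_i$; we take $\pi=\iota\xi_d$. The first sentence of (2) is then clear, and $\Lambda/\pi\Lambda=\Delta$. As $\Lambda$ is finite over $O$, the ideal $\pi\Lambda$ lies in the radical and its powers intersect in zero. The remaining assertions follow.
\end{proof}

\begin{definition}
A {\em differential module} is a graded free right $\Lambda$-module $X$ of finite rank with an odd $\Lambda$-linear endomorphism $\partial$ such that $\partial^2=0$. We write $H(X)$ for its homology and $\K$ for the homotopy category of differential modules. The {\em color} of a homogeneous element is the image of its degree in $\Gamma$.

Let $P(\ep)$ have one basis element, of color $\ep$, and zero differential. For $a\ge0$ let $T(a,\ep)$ have a basis $(w,w')$, with $w$ of color $\ep$, such that $\partial w=0$ and $\partial w'=w\pi^a$. We call $w$ the {\em head} and $w'$ the {\em tail}; these are the two {\em ends}. The tail has color $\ep+a\omega+1$. By Lemma \ref{order}, these modules are well defined up to isomorphism.
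\end{definition}

\begin{lemma}\label{smith}
Every differential module is a direct sum of modules $P(\ep)$ and $T(a,\ep)$. The category $\K$ is Krull-Schmidt, and its indecomposable objects are the pairwise nonisomorphic $P(\ep)$ and $T(a,\ep)$ with $a\ge1$.
\end{lemma}

\begin{proof}
By Lemma \ref{order}(2), row and column operations bring a homogeneous map of graded free modules to a diagonal form whose nonzero entries are powers of $\pi$. Applied to $\partial$, this gives $X=\Ker\partial\oplus F$ with both summands graded free. Applied to $F\to\Ker\partial$, it gives the decomposition. In particular, exact differential modules are sums of the contractible modules $T(0,\ep)$, so homology detects isomorphisms in $\K$. The homology modules $P(\ep)$ and $P(\ep)/P(\ep)\pi^a$ of the listed objects are pairwise nonisomorphic, and their rings of even endomorphisms are local. Hence the listed objects have local endomorphism rings in $\K$.
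\end{proof}

To a differential module $X$ we attach the matrix factorization
$$
\Phi(X)=X\otimes_\Lambda\iota C\otimes_OS,\qquad\partial_{\Phi(X)}(w)=(\partial_X\otimes1\otimes1)(w)+(-1)^{\deg w}w\xi.
$$
The two summands of $\partial_{\Phi(X)}$ anticommute, and the second has square $f$. The functor $\Phi$ preserves homotopies, shifts and mapping cones. The next result is a version over $O$ of the Clifford correspondence of Buchweitz, Eisenbud and Herzog \cite{BEH}, and its proof follows the method of Dyckerhoff \cite{D}.

\begin{proposition}\label{equiv}
The functor $\cok\Phi:\K\to\SCM(R)$ is a triangle equivalence.
\end{proposition}

\begin{proof}
Let $U=C\otimes_OS$ with $\partial_Uw=(-1)^{\deg w}w\xi$, and let $E=\iota U=\Phi(\Lambda)$. By Lemma \ref{order}(1), $U$ is a direct sum of shifts of $E$.

\begin{claim}
For every matrix factorization $G$, the map $\Hom_S(U,G)\to G/(x)G$ sending $h$ to the class of $h(1)$ is a quasi-isomorphism.
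\end{claim}

Indeed, it is a surjective map of complexes. Let $U^p$ be spanned by the $\xi_I$ with $\#I=p$. Then $\partial_U$ is the sum of the Koszul differential $U^p\to U^{p+1}$ of $x_1,\dots,x_d$ and terms which lower $p$. So the differential of $\bigoplus_p\Hom_S(U^p,G)$ is the sum of a map $\partial'$, which lowers $p$ by one and is up to sign the Koszul differential with coefficients in $G$, and terms which do not lower $p$. The kernel of our surjection is exact for $\partial'$, since $x_1,\dots,x_d$ is $G$-regular. Given a cycle in this kernel, its component with least $p$ is therefore $\partial'h'$ for some $h'\in\Hom_S(U^{p+1},G)$. Subtracting the boundary of $h'$ increases the least $p$. After finitely many steps we reach zero, which proves the claim.

Left multiplication maps $C$ to the cycles of $\End_S(U)$, and its composite with the map of the claim is the identity of $C$. Hence $C\to\End_S(U)$ is a quasi-isomorphism, and so is its summand $\Lambda\to\End_S(E)$. Since $\Lambda$ generates $\K$ under shifts and cones, $\Phi$ is fully faithful.

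For a factorization $G$, let $\mathbb H(G)$ be the homology of $\Hom_S(E,G)$. It is a graded right $\Lambda$-module, finitely generated by the claim. Diagonalizing a presentation gives a graded free resolution $0\to F'\to F\to\mathbb H(G)\to0$. The surjection corresponds to a morphism $\Phi(F)\to G$ which is null-homotopic on $\Phi(F')$. It thus extends to $\Phi(X)\to G$, where $X$ is the cone of $F'\to F$, and this extension is an isomorphism on $\mathbb H$. Let $G'$ be its cone. Then $\Hom_S(U,G')$ is exact, and so is $G'/(x)G'$. The latter consists of free $O$-modules, so $G'\otimes_Sk$ is exact too. Therefore the reduced part of $G'$ is zero, and $G$ is homotopy equivalent to $\Phi(X)$.
\end{proof}

Let $\MM(X)$ be the module without free summands that is stably isomorphic to $\cok\Phi(X)$, and define
$$
L^\ep=\MM(P(\ep)),\qquad M_a^\ep=\MM(T(a,\ep)).
$$
We have obtained the list of indecomposables stated in the introduction. For complete rings over an algebraically closed field of characteristic not two, the classification is that of \cite{BGS}; see \cite{BD} for surfaces in any characteristic. {\em We identify the padded decompositions of $M$ with the differential modules $X$ such that $M$ is the sum of $\MM(X)$ and a free module.}

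\begin{example}\label{labels}
Writing out $\Phi$ gives the following, where $\Omega$ denotes the syzygy.\\
(1) For $f=x^2$: $L=R/(x)$ and $M_a=(x,y^a)$.\\
(2) For $f=x_1x_2$ and a suitable $\iota$: $L^0=(x_1)$, $L^1=(x_2)$, $M_a^0=(x_1,y^a)$ and $M_a^1=(x_2,y^a)$.\\
(3) For $f=yx^2$ and $n\ge1$: $L^0=R/(xy)$, $L^1=R/(x)$, $M_1^0=R/(y)$, $M_{2n}^0=(x,y^n)$, $M_{2n+1}^0=\operatorname{Coker}\left(\begin{smallmatrix}xy&y^{n+1}\\0&-xy\end{smallmatrix}\right)$ and $M_a^1=\Omega M_a^0$.
\end{example}

\section{Necessary conditions for degenerations}\label{nec}

For complete isolated singularities the next lemma is \cite[Theorem 6.1]{Y11}. The argument below adapts those of Yoshino \cite{Y04} and of Saor\'in and Zimmermann \cite{SZ}.

\begin{lemma}\label{triangle}
If $M$ stably degenerates to $N$, then $\SCM(R)$ has a triangle
$$
Z\xrightarrow{\binom hg}M\oplus Z\to N\to Z[1]
$$
in which $g$ is nilpotent.
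\end{lemma}

\begin{proof}
Put $R'=R\otimes_kV$ and $M'=M\otimes_kV$, and let $Q$ give the stable degeneration. Clearing denominators yields a map $M'\to Q$ which is a stable isomorphism after inverting $t$. After adding a free summand to $Q$, we have an exact sequence $0\to M'\to Q\to W\to0$ of Cohen-Macaulay $R'$-modules with $W_t$ projective. Hence some $t^n:W\to W$ factors through a projective module, and the pushout of the sequence along $t^n:M'\to M'$ splits. The last map is a split monomorphism over $R$, so the sequence itself splits over $R$. Thus $Q/tM'\cong M\oplus W$ over $R$, and the exact sequence $0\to Q/M'\xrightarrow{t}Q/tM'\to Q/tQ\to0$ takes the form
$$
0\to W\xrightarrow{\binom ht}M\oplus W\to Q/tQ\to0.
$$
Since $R'$ is $R$-free, a complete $R'$-resolution of $W$ shows that $W$ is Gorenstein projective over the Gorenstein ring $R$. So we have a triangle of the desired form in the stable category of all Gorenstein projective $R$-modules, of which $\SCM(R)$ is a full triangulated subcategory. There $t^n:W\to W$ is zero, so $W$ is a summand of its cone $W/t^nW\in\SCM(R)$. Idempotents split in $\SCM(R)$ by Lemma \ref{smith} and Proposition \ref{equiv}. Hence $W$ is isomorphic to an object $Z$ of $\SCM(R)$.
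\end{proof}

Next we interpret the numerical invariants. For a graded $\Lambda$-module $W$ of finite length, let $\ell(W)$ be its graded length and $\ell_\delta(W)$ the multiplicity of $P(\delta)/P(\delta)\pi$ as a composition factor. Thus $\ell_\delta(W)=\dim_kW_i/\dim_k\Delta_0$ for any $i\in\ZZ/2$ of color $\delta$. Inspecting $P(\ep)$ and $T(a,\ep)$, we find
\begin{equation}\label{rank}
\nu_\delta(X)=\ell_\delta(X/X\pi),\qquad\rho_{b,\delta}(X)=\ell_\delta\bigl(\partial(X/X\pi^b)\bigr).
\end{equation}
The homology $H=H(X)$ has finite length if and only if $X$ has no summand $P(\ep)$. When this holds, $\kappa(X)$ equals
\begin{equation}\label{kappa}
\ell(H)\bmod2,\qquad\ell_0(H)-\ell_1(H),\qquad\ell(H)+2\nu_1(\Ker\partial)\bmod4
\end{equation}
in cases (I), (II), (III), respectively.

\begin{lemma}\label{additive}
Let $0\to X'\to X\to X''\to0$ be an exact sequence of differential modules with homology of finite length. Then $\kappa(X)=\kappa(X')+\kappa(X'')$.
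\end{lemma}

\begin{proof}
Case (II) is the additivity of the Euler characteristic. Let $c$ be the length of the image of the connecting map $H(X'')\to H(X')$. Then
$$
\ell(H(X))=\ell(H(X'))+\ell(H(X''))-2c,
$$
which settles case (I). In case (III), the snake lemma gives an exact sequence $0\to\Ker\partial_{X'}\to\Ker\partial_X\to F\to0$, where $F\subseteq\Ker\partial_{X''}$ has colength $c$. Diagonalize this inclusion. As $\pi$ is odd, we get $\nu_1(F)\equiv\nu_1(\Ker\partial_{X''})+c\bmod2$. So the two terms of \eqref{kappa} deviate from additivity by $-2c$ and $2c$ modulo $4$.
\end{proof}

\begin{proposition}\label{necessary}
Suppose that $M$ stably degenerates to $N$, and let $Y$ be the decomposition of $N$ without zero terms. Then $X\le Y$ for some padded decomposition $X$ of $M$.
\end{proposition}

\begin{proof}
Take a padded decomposition $X^\circ$ of $M$. By Lemma \ref{triangle} and Proposition \ref{equiv}, there is a map $\binom hg:Z\to X^\circ\oplus Z$ of differential modules, with $H(g)$ nilpotent, whose cone $Y'$ is a padded decomposition of $N$. The cone $X'$ of $\binom01:Z\to X^\circ\oplus Z$ is a padded decomposition of $M$. We show that $X'\le Y'$.

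The underlying graded modules agree, so (a) holds. For (b), reduce modulo $\pi^b$ and extend scalars to $k(t)$. We obtain finite-dimensional spaces, and $g+t$ becomes invertible. Hence the cone of $\binom h{g+t}$ is isomorphic to that of $\binom01$. The rank of each of the two components of its differential can only drop at $t=0$. Now (b) follows from \eqref{rank}.

Suppose that $H(Y')$ has finite length. Then $H(Z)_y\to H(X^\circ)_y\oplus H(Z)_y$ is an isomorphism of finite-dimensional spaces over the field $O_y$. So $H(X^\circ)_y=0$, and the nilpotent map $H(g)_y$ is invertible, which forces $H(Z)_y=0$. Both $X'$ and $Y'$ are extensions of $Z[1]$ by $X^\circ\oplus Z$, and Lemma \ref{additive} gives (c).

Finally, $\rho_{1,\delta}$ is the multiplicity of $T(0,\delta)$. By (b), all zero terms of $Y'$ also occur in $X'$. The invariants are additive on direct sums, so we may cancel these terms.
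\end{proof}

Padding by contractible summands is also used by Jensen, Su and Zimmermann \cite{JSZ}, for degenerations of complexes.

\section{Construction of degenerations}\label{con}

In order to compose degenerations we use families over $k[t]$. Write $M\rightsquigarrow N$ if there is a finitely generated $R[t]$-module $Q$ on which $t$ is regular, with $Q_t\cong M[t,t^{-1}]$ and $Q/tQ\cong N$. Then $Q\otimes_{k[t]}V$ shows that $M$ degenerates to $N$. The relation $\rightsquigarrow$ is reflexive and compatible with direct sums.

\begin{lemma}\label{poly}
\begin{enumerate}[\rm(1)]
\item If $M'$ is a submodule of $M$, then $M\rightsquigarrow M'\oplus M/M'$.
\item If $M\rightsquigarrow N$ and $N\rightsquigarrow N'$, then $M\rightsquigarrow N'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is standard, cf.\ \cite[Remark 2.5]{Y04}: take $Q=M'[t]+tM[t]$.

(2) Let $Q$ and $Q'$ be the two families. After rescaling by a power of $t$, we have $t^cN[t]\subseteq Q'\subseteq N[t]$ for some $c$. Let $\tilde Q$ be the base change of $Q$ along $t\mapsto t^{c+1}$. Then $\tilde Q_t\cong M[t,t^{-1}]$ and $\tilde Q/t^{c+1}\tilde Q\cong N[t]/t^{c+1}N[t]$. Let $Q''\subseteq\tilde Q$ be the preimage of $Q'/t^{c+1}N[t]$. It contains $t^c\tilde Q$, so $Q''_t=\tilde Q_t$ and $t^{c+1}\tilde Q\subseteq tQ''$. Hence $Q''/tQ''\cong Q'/tQ'\cong N'$.
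\end{proof}

\begin{definition}
Write $X\Rightarrow Y$ if $Y$ is obtained from $X$ by finitely many of the following {\em elementary moves}, each applied to a direct summand.
\begin{enumerate}
\item[(E)] Replace $W$ by $W'\oplus W''$, where $0\to W'\to W\to W''\to0$ is an exact sequence of differential modules.
\item[(T)] Replace $T(a,\ep)$ by $T(a+2c,\ep+c\omega)$, where $c\ge1$ and $(a+c)\omega+1=0$ in $\Gamma$.
\end{enumerate}
\end{definition}

Move (T) never applies in case (II). The family realizing it below is a uniform version of the matrices in \cite[Theorem 3.1]{HTY} and \cite[\S3]{HT}. The point of the next statement is that no free summand has to be added on the right.

\begin{proposition}\label{lift}
If $X\Rightarrow Y$, then $\MM(X)\oplus R^m\rightsquigarrow\MM(Y)$ for some $m\ge0$.
\end{proposition}

\begin{proof}
The conclusion is compatible with direct sums, and it is transitive by Lemma \ref{poly}(2). So it suffices to treat one move applied to the whole of $X$.

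(E) The sequence splits as a sequence of graded modules, so it gives a triangle in $\K$, and hence in $\SCM(R)$. The connecting morphism is a class in $\Ext^1_R(\MM(W''),\MM(W'))$. The middle term of this extension is stably isomorphic to $\MM(W)$, so it is $\MM(W)\oplus R^m$ for some $m$. Apply Lemma \ref{poly}(1).

(T) By Lemma \ref{order}(3) there is a unit $\eta\in\Lambda$ of degree $(a+c)\deg\pi+1$. Take a graded free $\Lambda[t]$-module with basis $w_1,w_2$, where $w_2$ has color $\ep$ and $w=w_1\pi^c+w_2t$ is homogeneous. Define
$$
\partial w_1=-w\eta\pi^at,\qquad\partial w_2=w\eta\pi^{a+c}.
$$
Then $\partial$ is odd and $\partial w=0$, whence $\partial^2=0$. At $t=0$ we get $T(a+2c,\ep+c\omega)$. After inverting $t$, the basis $(w\eta,-w_1t^{-1})$ identifies the module with $T(a,\ep)[t,t^{-1}]$. The construction $\Phi$ gives a matrix factorization of $f$ over $S[t]$. Its differential is injective modulo $t$, so $t$ is regular on its cokernel. Therefore
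$$
\cok\Phi(T(a,\ep))\rightsquigarrow\cok\Phi(T(a+2c,\ep+c\omega)).
$$
As $\pi^2\in y\Lambda$, the factorization on the right is reduced, and its cokernel has no free summand.
\end{proof}

To {\em stretch the head} of $T(a,\ep)$ by $c\ge1$ is to replace the module by $T(a+c,\ep+c\omega)$. To {\em stretch the tail} by $c$ is to replace it by $T(a+c,\ep)$. The color of the stretched end changes by $c\omega$, and the other end keeps its color. If $c\omega=0$, the two operations agree.

\begin{lemma}\label{moves}
Each of the following is an elementary move.
\begin{enumerate}[\rm(1)]
\item Replace $T(a,\ep)$ by $P(\ep)\oplus P(\ep+a\omega+1)$.
\item Replace $T(a+c+c',\ep)\oplus T(a,\ep+c\omega)$ by $T(a+c,\ep)\oplus T(a+c',\ep+c\omega)$, where $c,c'\ge1$.
\item Stretch by $c$ both a head of color $\delta$ and a tail of color $\delta+c\omega$. They may belong to the same summand.
\item Stretch by $c$ an end of color $\delta$, and replace a summand $P(\delta+c\omega)$ by $P(\delta)$.
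\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply (E) to the submodule spanned by the head.

(2) Take a basis $w_1,\dots,w_4$ with $w_3$ of color $\ep$ and
$$
\partial w_1=\partial w_3=0,\quad\partial w_2=w_1\pi^{a+c'},\quad\partial w_4=(w_3\pi^c+w_1)\pi^a.
$$
Here and below the remaining degrees are chosen to make $\partial$ odd. The pairs $(w_3,w_4\pi^{c'}-w_2)$ and $(w_3\pi^c+w_1,w_4)$ exhibit the two original summands. The submodule $\langle w_1,w_2\rangle$ and the quotient by it are the two new ones.

(3) For ends of the same summand this is (T). Otherwise let $W$ have a basis $w_1,\dots,w_4$ with $w_2$ of color $\delta$ and
$$
\partial w_1=0,\quad\partial w_2=w_1\pi^{a'+c},\quad\partial w_3=-w_1\pi^{a'},\quad\partial w_4=(w_3\pi^c+w_2)\pi^a.
$$
The pairs $(w_3\pi^c+w_2,w_4)$ and $(w_1,-w_3)$ split $W$ into a summand with exponent $a$ and head color $\delta$, and one with exponent $a'$ and tail color $\delta+c\omega$. The stretched modules are $W/\langle w_1,w_2\rangle$ and $\langle w_1,w_2\rangle$.

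(4) For a head, apply (E) to $\langle w_2\rangle\subseteq W/\langle w_1\rangle$. For a tail, exchange $\delta$ and $\delta+c\omega$, and apply (E) to $\langle w_1,w_2\rangle\subseteq\langle w_1,w_2,w_3\rangle$.
\end{proof}

We must show that these moves can be chosen so as to preserve the inequalities (b). Fix $n\ge1$. An {\em arc} is a pair of integers $(i,j)$ with $i\le j$; it has left end $i$, right end $j$ and length $j-i$. Let $[i,j]$ be its orbit under translation by $(n,n)$. A {\em system} $\A$ is a finite multiset of orbits. Its arcs are the members of these orbits, counted with multiplicity, and $|\A|$ is the sum of the lengths, one for each orbit.

Order $\ZZ^2$ by $(i,j)\preceq(u,v)$ if $u\le i$ and $j\le v$. Let $r_\A(u,v)$ be the number of arcs of $\A$ that are $\preceq(u,v)$; it vanishes for $u>v$. For two systems put $D=r_\A-r_\B$. For $u<u'$ and $v'<v$, the excess of $\A$ over $\B$ in the number of arcs $(i,j)$ with $u\le i<u'$ and $v'<j\le v$ is
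\begin{equation}\label{box}
D(u,v)-D(u',v)-D(u,v')+D(u',v').
\end{equation}
Each orbit contributes $(v-u)/n$ to $r_\A(u,v)$ for $u\le v$, up to a bounded error. So $D\ge0$ implies that $\A$ has at least as many orbits as $\B$. An orbit of length $a\le b$ contributes $b+1-a$ to $\sum_{u=1}^nr_\A(u,u+b)$. Hence, if the numbers of orbits are equal, then
\begin{equation}\label{sum}
\textstyle\sum_{u=1}^nD(u,u+b)=|\B|-|\A|\qquad(b\gg0).
\end{equation}
Suppose moreover that $\A$ and $\B$ have equally many arcs with any given left end, and likewise for right ends; for $n=1$ this is automatic. Then $D(u,v)=D(u+1,v)=D(u,v-1)$ for $v-u\gg0$, so
\begin{equation}\label{const}
D(u,v)=(|\B|-|\A|)/n\qquad(v-u\gg0).
\end{equation}

Part (4) of the following lemma is the familiar combinatorics of orbit closures for linear and cyclic quivers \cite{AD,K}; we prove it along with the other parts.

\begin{lemma}\label{arcs}
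Assume $D\ge0$. Call a change of $\A$ {\em permitted} if it preserves this inequality.
\begin{enumerate}[\rm(1)]
\item If $\A$ has more arcs with left end $i$ than $\B$, then it is permitted to replace some $[i,j]$ by $[i-1,j]$. If it has more arcs with right end $j$, then it is permitted to replace some $[i,j]$ by $[i,j+1]$.
\item If $D(u,v)>0$ for $v-u\gg0$, then it is permitted to replace some $[i,j]$ by $[i,j+n]$.
\item If $\A$ has more orbits than $\B$, then it is permitted to delete some orbit.
\item If $\A\ne\B$ and $D(u,v)=0$ for $v-u\gg0$, then for some $i<i'\le j<j'$ it is permitted to replace $[i,j'],[i',j]$ by $[i,j],[i',j']$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The excess of arcs $(i,j)$ with $j\le v$ is $D(i,v)-D(i+1,v)$. It is positive for $v\gg0$, and then $D(i,v)>0$. Let $v_0$ be the largest integer with $D(i,v_0)=0$. At $v_0$ the excess is at most zero, so $\A$ has an arc $(i,j)$ with $j>v_0$. The replacement lowers $r_\A$ by one at the points $(i,v)$ with $v\ge j$ and at their translates, where $D$ is positive. The second assertion follows by the symmetry $(i,j)\mapsto(-j,-i)$.

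\begin{claim}
Let $\mathcal R$ be either $\ZZ^2$ or the set of points below a given point, and let $\mathcal Z$ be the set of zeros of $D$ in $\mathcal R$. Suppose that $v-u$ is bounded above on $\mathcal Z$ and that $\mathcal Z$ has at least two maximal elements. Then $\A$ has an arc in $\mathcal R$ which lies below no element of $\mathcal Z$.
\end{claim}

To see this, note that every element of $\mathcal Z$ lies below a maximal one, and that the maximal ones can be listed with both coordinates strictly increasing. Take two consecutive ones $(u,v')$ and $(u',v)$, with $u<u'$ and $v'<v$. Then $(u,v)\in\mathcal R\setminus\mathcal Z$, so \eqref{box} is positive. Hence $\A$ has an arc $(i,j)$ with $u\le i<u'$ and $v'<j\le v$. Each maximal element has first coordinate at least $u'$ or second coordinate at most $v'$, so it is not above this arc. The claim follows.

(2) Take $\mathcal R=\ZZ^2$. The set $\mathcal Z$ is nonempty and translation invariant, and $v-u$ is bounded above on it. So the claim gives an arc $(i,j)$ of $\A$ with $D(u,v)>0$ for all $(u,v)\succeq(i,j)$. The replacement lowers $r_\A$ by one on the set $\{u\le i,\ j\le v<j+n\}$ and on its translates. These sets are disjoint, so the change is permitted.

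(3) The hypothesis of (2) holds, and continues to hold after lengthening orbits. Apply (2) indefinitely. Some orbit is lengthened infinitely often, so its contribution at any given point eventually vanishes. Lengthening the other orbits only lowers $r_\A$. Hence deleting that orbit from the original system is permitted.

(4) By \eqref{box} we have $D\ne0$. Choose $(u_0,v_0)$ with $D(u_0,v_0)>0$ and $v_0-u_0$ maximal; then $u_0\le v_0$. By \eqref{box}, $(i,j')=(u_0-1,v_0+1)$ is an arc of $\A$. Let $\mathcal R$ consist of the points below $(u_0,v_0)$. The zeros $(u_0,u_0-1)$ and $(v_0+1,v_0)$ have no common upper bound in $\mathcal Z$, so the claim applies. It gives an arc $(i',j)$ of $\A$ with $i<i'\le j<j'$ such that $D$ is positive on
$$
\Pi=\{(u,v)\mid i<u\le i',\ j\le v<j'\}.
$$
If $i'-i>n$ and $j'-j>n$, replace $(i',j)$ by $(i'-n,j-n)$. The new rectangle lies in $\Pi\cup(\Pi-(n,n))$, so $D$ is still positive on it. We may therefore assume $i'-i\le n$ or $j'-j\le n$, and then the translates of $\Pi$ are disjoint. The orbits $[i,j']$ and $[i',j]$ are distinct, since their lengths differ. The replacement lowers $r_\A$ by one exactly on the translates of $\Pi$, so it is permitted.
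\end{proof}

Here is the main result of the section.

\begin{theorem}\label{generate}
If $X\le Y$, then $X\Rightarrow Y$.
\end{theorem}

\begin{proof}
We encode the summands $T(a,\ep)$ of $X$ as follows. In case (III) take $n=2$, and represent $T(a,\ep)$ by $[i,i+a]$ with $i\equiv\ep\bmod2$. For $u\le v$ the resulting system has $r_\A(u,v)=\rho_{v-u+1,\,v\bmod2}(X)$. Left ends correspond to heads, and a right end $j$ corresponds to a tail of color $j+1$. In cases (I) and (II) take $n=1$, and form one system $\A^\ep$ for each $\ep\in\Gamma$, with an orbit $[0,a]$ for each summand $T(a,\ep)$. Then $r_{\A^\ep}(u,v)=\rho_{v-u+1,\ep}(X)$. Define $\B$ or $\B^\ep$ from $Y$ in the same way. Condition (b) says that $D\ge0$ for each pair of systems. Let $|X|$ be the sum of the exponents $a$.

We change $X$ by moves from Lemma \ref{moves} while keeping $X\le Y$. All these moves preserve the $\nu_\delta$. Moves \ref{moves}(2) and \ref{moves}(3) preserve $\kappa$, by its defining formula. The other two will be used only when $Y$ has a summand $P(\gamma)$, so that (c) is void. Thus we need only check that the changes are permitted.

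{\em Step 1.} Suppose that a system of $X$ has more orbits than the corresponding system of $Y$. By (a), $Y$ has a summand $P(\gamma)$. Lemmas \ref{arcs}(3) and \ref{moves}(1) remove an orbit. So we may assume that corresponding systems have equally many orbits. Then $X$ and $Y$ have the same number of summands of the form $P(\gamma)$, and $|X|\le|Y|$ by \eqref{sum}.

{\em Step 2.} Suppose that $|X|<|Y|$. We show how to increase $|X|$.

Consider cases (I) and (II) first. By \eqref{const} and Lemma \ref{arcs}(2), whenever $|\A^\ep|<|\B^\ep|$ it is permitted to replace some $T(a,\ep)$ by $T(a+1,\ep)$. If $X$ has a summand $P(\gamma)$, then Lemma \ref{moves}(4) realizes this change, because $T(a,\ep)$ has an end of each color. If not, then (c) applies. In case (I) it gives $|Y|-|X|\ge2$, so two successive changes are permitted. In case (II) it gives $|\B^0|-|\A^0|=|\B^1|-|\A^1|>0$, so it is permitted to lengthen one $T(a,0)$ and one $T(a',1)$. The head of the former and the tail of the latter both have color $0$. In either case Lemma \ref{moves}(3) with $c=1$ realizes the pair of changes.

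Now consider case (III). Let $\lambda_\delta$, $\sigma_\delta$ and $\tau_\delta$ be the excess of $X$ over $Y$ in the number of heads of color $\delta$, of tails of color $\delta$, and of summands $P(\delta)$. Each changes sign under $\delta\mapsto\delta+1$, and $\lambda_\delta+\sigma_\delta+\tau_\delta=0$ by (a).

Assume that $\lambda_\delta>0$ for some $\delta$. By Lemma \ref{arcs}(1) it is permitted to stretch some head of color $\delta$ by one. This leaves the tails unchanged. If $\sigma_{\delta+1}>0$, it is then also permitted to stretch some tail of color $\delta+1$ by one, and Lemma \ref{moves}(3) realizes both changes. If $\sigma_{\delta+1}\le0$, then $\tau_{\delta+1}=\lambda_\delta-\sigma_{\delta+1}>0$. So $X$ has a summand $P(\delta+1)$, and Lemma \ref{moves}(4) realizes the first change alone. The case where some $\sigma_\delta$ is positive is symmetric.

Assume finally that all $\lambda_\delta$ and $\sigma_\delta$ vanish. By \eqref{const} and Lemma \ref{arcs}(2) it is permitted to replace some $T(a,\ep)$ by $T(a+2,\ep)$. If $X$ has a summand $P(\gamma)$, apply Lemma \ref{moves}(4) to the head: once with $c=2$ if $\gamma=\ep$, and twice with $c=1$ otherwise. If $X$ has no such summand, then (c) and $\lambda_1=0$ show that $4$ divides $|Y|-|X|$. So two successive lengthenings by $2$ are permitted. Regard the first as stretching a head and the second as stretching a tail. Apply Lemma \ref{moves}(3) once with $c=2$ if these ends have the same color, and twice with $c=1$ otherwise.

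{\em Step 3.} Repeating Step 2, we reach $|X|=|Y|$. By \eqref{sum}, each function $D$ now vanishes for $v-u\gg0$. If two corresponding systems differ, Lemma \ref{arcs}(4) gives a permitted change. Lemma \ref{moves}(2) realizes it, with $a=j-i'$, $c=i'-i$ and $c'=j'-j$. The change keeps $|X|$ and lowers the finite sum $\sum_{b,\delta}(\rho_{b,\delta}(X)-\rho_{b,\delta}(Y))$. So the systems eventually coincide, and then $X\cong Y$ by (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Remark \ref{facts}(1) gives (1) $\Rightarrow$ (2), and Proposition \ref{necessary} gives (2) $\Rightarrow$ (3). Assume (3), and write $M\cong\MM(X)\oplus R^l$ and $N\cong\MM(Y)\oplus R^{l'}$. By Theorem \ref{generate} and Proposition \ref{lift}, the module $\MM(X)\oplus R^{m+l'}$ degenerates to $N$ for some $m\ge0$. Its multiplicity is therefore $\e(N)=\e(M)$, so $m+l'=l$.
\end{proof}

\section{Remarks on degenerations over $(A_\infty)$- and $(D_\infty)$-singularities}\label{app}

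We begin with the indecomposable modules.

\begin{proof}[Proof of Theorem \ref{ind}]
Let $X\le T(b,\delta)$. By (a) and (b), $X=T(a,\ep)$ with $a\le b$. The stated conditions follow from (c), except for the equality $\ep=\delta$ in case (III) with $b$ odd. That follows from (a), as both ends of $T(b,\delta)$ then have color $\delta$.

Conversely, under the stated conditions $T(b,\delta)$ is reached from $T(a,\ep)$ by repeating (T), with $c=2$ in case (III) for odd $b$ and with $c=1$ otherwise. Proposition \ref{lift} provides $m$, and the multiplicity determines it. If $\pi^a\in y\Lambda$, then $\Phi(T(a,\ep))$ is reduced, so $\e(M_a^\ep)=\sum_\gamma\nu_\gamma(T(a,\ep))\,\e(L^\gamma)$. The same holds for $T(b,\delta)$, and $m=0$ by (a).
\end{proof}

In case (I) the criterion reduces to the dominance order and one parity condition.

\begin{corollary}
In case {\rm(I)}, let $N\cong\bigoplus_{i=1}^sM_{b_i}\oplus L^{\oplus p'}\oplus R^{l'}$ with $1\le b_1\le\dots\le b_s$. A Cohen-Macaulay module $M$ with $\e(M)=\e(N)$ degenerates to $N$ if and only if $M\cong\bigoplus_{i=1}^rM_{a_i}\oplus L^{\oplus p}\oplus R^l$ with $0\le a_1\le\dots\le a_r$ such that
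$$
2r+p=2s+p',\qquad r\ge s,\qquad a_1+\dots+a_j\le b_1+\dots+b_j\quad(j\le s),
$$
and $\sum a_i\equiv\sum b_i\bmod2$ if $p'=0$.
\end{corollary}

\begin{proof}
We have $\rho_{b,0}(X)=\max_{0\le j\le r}(jb-a_1-\dots-a_j)$, and for $b=a_j$ the maximum is attained at $j$. So (b) is equivalent to the displayed inequalities.
\end{proof}

\begin{corollary}\label{cons}
Let $M,N,W$ be Cohen-Macaulay $R$-modules.
\begin{enumerate}[\rm(1)]
\item Suppose that $M\oplus W$ degenerates to $N\oplus W$. If $W$ has no summand $L^\gamma$, or if $N$ has one, then $M$ degenerates to $N$. In particular, free summands can be cancelled.
\item Every degeneration of Cohen-Macaulay $R$-modules is a composite of degenerations by extensions if and only if $R$ is in case {\rm(II)}.
\item In case {\rm(II)}, if $M,N$ are indecomposable and $M^{\oplus n}$ degenerates to $N^{\oplus n}$ for some $n\ge1$, then $M\cong N$.
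\end{enumerate}
\end{corollary}

\begin{proof}
(1) Subtract the contribution of $W$ from Theorem \ref{main}(3).

(2) In case (II) only move (E) occurs, and the proof of Proposition \ref{lift} realizes it by an exact sequence of modules. In the other cases a free module degenerates to the indecomposable module $M_2^0$ by Theorem \ref{ind}. A proper degeneration by an extension, however, has a decomposable target.

(3) If $N$ is $R$ or $L^\delta$, use (a). If $N=M_b^\delta$, then (a) and (b) exclude $M=L^\gamma$, and (c) gives the assertion.
\end{proof}

Part (2) is the counterpart for $(A_\infty)$ of \cite[Theorem 3.1]{HY}. Part (3) was guessed for $d=2$ in the closing remark of \cite{HT}.

\begin{example}
(1) Over $k[\![x,y]\!]/(x^2)$, the module $(x,y)\oplus R/(x)$ degenerates to $(x,y^2)\oplus R/(x)$. So the parity obstruction of \cite{HTY} disappears after adding $R/(x)$, and the hypothesis of Corollary \ref{cons}(1) is needed.\\
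(2) Let $f=x_1x_2$, $M=R\oplus M_2^0\oplus M_2^1$ and $N=M_1^0\oplus M_1^1\oplus L^0\oplus L^1$. Both have multiplicity $6$. Condition (a) allows exactly one zero term $M_0^\ep$, and then $\rho_{2,\ep+1}(X)=0<\rho_{2,\ep+1}(Y)$. Thus $M$ does not degenerate to $N$, even after adding the same Cohen-Macaulay module to both. Yet $M^{\oplus2}$ degenerates to $N^{\oplus2}$: pad with $M_0^0\oplus M_0^1$.\\
(3) The two-dimensional ring $\mathbb R[\![y,x_1,x_2]\!]/(x_1^2+x_2^2)$ is in case (I), so $M_1$ degenerates to $M_3$. Its complexification is in case (II), and has no proper degeneration between indecomposable Cohen-Macaulay modules.
\end{example}

\begin{remark}
By Propositions \ref{necessary} and \ref{lift} and Theorem \ref{generate}, the existence of $X\le Y$ characterizes stable degeneration, with no condition on multiplicities. Now replace $f$ by $f+z_1z_2$. This replaces $C$ by its graded tensor product with a $2\times2$ matrix algebra. So we can keep $\Lambda$ and $\pi$, and $\Phi(X)$ is tensored with the factorization $(z_1,z_2)$. In other words, Kn\"orrer's periodicity functor respects the labels $L^\ep$ and $M_a^\ep$. It therefore preserves and reflects stable degenerations. In particular, if $\e(M)=\e(N)$ and the image of $M$ degenerates to that of $N$, then $M$ degenerates to $N$. For the opposite direction compare \cite[Proposition 5.3]{HTY}.
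\end{remark}

\begin{thebibliography}{99}
\bibitem{AD} S. Abeasis and A. Del Fra, Degenerations for the representations of an equioriented quiver of type $A_m$, {\em Boll. Un. Mat. Ital. Suppl.} (1980), no. 2, 157--171.
\bibitem{BEH} R.-O. Buchweitz, D. Eisenbud and J. Herzog, Cohen-Macaulay modules on quadrics, Lecture Notes in Math. 1273, Springer, 1987, 58--116.
\bibitem{BGS} R.-O. Buchweitz, G.-M. Greuel and F.-O. Schreyer, Cohen-Macaulay modules on hypersurface singularities II, {\em Invent. Math.} {\bf88} (1987), 165--182.
\bibitem{BD} I. Burban and Y. Drozd, Maximal Cohen-Macaulay modules over surface singularities, arXiv:0803.0117.
\bibitem{D} T. Dyckerhoff, Compact generators in categories of matrix factorizations, {\em Duke Math. J.} {\bf159} (2011), 223--274.
\bibitem{E} D. Eisenbud, Homological algebra on a complete intersection, with an application to group representations, {\em Trans. Amer. Math. Soc.} {\bf260} (1980), 35--64.
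\bibitem{EKM} R. Elman, N. Karpenko and A. Merkurjev, {\em The algebraic and geometric theory of quadratic forms}, Amer. Math. Soc. Colloq. Publ. 56, 2008.
\bibitem{H} N. Hiramatsu, On the stable hom relation and stable degenerations of Cohen-Macaulay modules, arXiv:1501.05027.
\bibitem{HT} N. Hiramatsu and R. Takahashi, A topology on the set of isomorphism classes of maximal Cohen-Macaulay modules, arXiv:1904.06035.
\bibitem{HTY} N. Hiramatsu, R. Takahashi and Y. Yoshino, Degenerations over $(A_\infty)$-singularities and construction of degenerations over commutative rings, arXiv:1802.10277.
\bibitem{HY} N. Hiramatsu and Y. Yoshino, Examples of degenerations of Cohen-Macaulay modules, {\em Proc. Amer. Math. Soc.} {\bf141} (2013), 2275--2288.
\bibitem{JSZ} B. T. Jensen, X. Su and A. Zimmermann, Degenerations for derived categories, {\em J. Pure Appl. Algebra} {\bf198} (2005), 281--295.
\bibitem{K} G. Kempken, {\em Eine Darstellung des K\"ochers $\tilde A_k$}, Bonner Math. Schriften 137, 1982.
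\bibitem{O} D. Orlov, Triangulated categories of singularities and D-branes in Landau-Ginzburg models, {\em Proc. Steklov Inst. Math.} {\bf246} (2004), 227--248.
\bibitem{R} C. Riedtmann, Degenerations for representations of quivers with relations, {\em Ann. Sci. \'Ecole Norm. Sup.} {\bf19} (1986), 275--301.
\bibitem{SZ} M. Saor\'in and A. Zimmermann, An axiomatic approach for degenerations in triangulated categories, {\em Appl. Categ. Structures} {\bf24} (2016), 385--405.
\bibitem{Y90} Y. Yoshino, {\em Cohen-Macaulay modules over Cohen-Macaulay rings}, London Math. Soc. Lecture Note Ser. 146, Cambridge Univ. Press, 1990.
\bibitem{Y04} Y. Yoshino, On degenerations of modules, {\em J. Algebra} {\bf278} (2004), 217--226.
\bibitem{Y11} Y. Yoshino, Stable degenerations of Cohen-Macaulay modules, {\em J. Algebra} {\bf332} (2011), 500--521.
\bibitem{Z} G. Zwara, Degenerations of finite-dimensional modules are given by extensions, {\em Compositio Math.} {\bf121} (2000), 205--218.
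\end{thebibliography}
\end{document}
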